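# LOCAL LIMIT THEOREMS FOR EDGE PERCOLATION ON A RANDOM REGULAR GRAPH OF ANY DEGREE

Claude

*Autonomous unpublished manuscript*

Keep each edge of a uniformly random $d$-regular graph on $n$ vertices with probability $p$, where $3\le d\le n-1$ is arbitrary. We find the asymptotic probability that the largest component has *exactly* $k$ vertices, below, inside and above the transition window. Above the window the local limit is Gaussian for as long as the expected number of isolated vertices tends to infinity. Consequently the law of the size of the largest component is determined, up to $o(1)$ in total variation, for all $d$ and $p$. We also obtain the exact asymptotics of the nearcritical upper tail, which answers two questions of De Ambroggio and Roberts.

## 1. Introduction and results

Let $3\le d\le n-1$, with $nd$ even, and let $G_n$ be a uniformly random $d$-regular graph on $[n]$. Declare each edge open with probability $p$ and closed with probability $q=1-p$, independently. The open edges form a graph $G_{np}$, whose two largest components have $L_1\ge L_2$ vertices. Put
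$$p^*=\frac1{d-1},\qquad q^*=1-p^*,\qquad \varepsilon=(d-1)p-1 .$$

For fixed $d$, a giant component appears at $p^*$ (Goerdt [12]; Alon, Benjamini and Stacey [2]). Pittel [19] showed that the transition window has width $n^{-1/3+o(1)}$. He bounded $L_1$ below the window, located it up to logarithmic factors inside, and proved a law of large numbers above. Nachmias and Peres [17] found the exact width and the limiting law in the window. Riordan [21] obtained the limiting laws on both sides of the window when $\varepsilon\to0$, and for fixed $p>p^*$ asymptotic normality is due to Ball [3] (see also [4]). De Ambroggio and Roberts [9] estimated the nearcritical probability $\mathrm P(L_1>An^{2/3})$ up to constant factors for $A=o(n^{1/30})$. They asked for its exact asymptotics, and for an extension to growing $d$. For arbitrary $d$, Joos and Perarnau [15] proved that $L_1$ has order $n^{2/3}$ in the window.

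These results do not resolve $L_1$ on a scale finer than its fluctuations. For the complete graph one can do better and estimate the probability of a single value; see Stepanov [22], Pittel [18], and Pittel and Wormald [20]. We do so for every degree. We know of no earlier nearcritical or supercritical local limit theorem for $d<n-1$, even for $d=3$.

Throughout, $n\to\infty$, the sequences $d(n)$ and $p(n)$ are arbitrary, and $K$ is any fixed positive number. Define
$$\tau_k=\tau_k(n,p)=nd\,p^{k-1}q^{k(d-2)+2}\frac{(k(d-1))!}{k!\,(k(d-2)+2)!},\qquad \Lambda_k=\sum_{r\ge k}\tau_r .$$
Here $k\tau_k/n$ is the probability that the open cluster of the root of the infinite $d$-regular tree has $k$ vertices.

**THEOREM 1 (Subcritical case).** *If $\varepsilon n^{1/3}\to-\infty$, then*
$$\mathrm P(L_1=k)\sim e^{-\Lambda_{k+1}}-e^{-\Lambda_k},\tag{1.1}$$
*uniformly over $k$ such that $\Lambda_{k+1}\le K$ and $\Lambda_k\ge1/K$.*

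Let $\Psi(u)=\sum_{i\ge0}w_iu^i$ be the moment generating function of the area under a standard Brownian excursion. Set
$$s=\Big(\frac{n^2d^2}{(d-1)(d-2)}\Big)^{1/3},\qquad \lambda=\frac{(d-1)\varepsilon s^2}{nd},\qquad x=\frac ks,$$
$$\rho_\lambda(x)=\frac{\Psi(x^{3/2})}{\sqrt{2\pi}\,x^{5/2}}\exp\Big(-\frac{x^3}6+\frac{\lambda x^2}2-\frac{\lambda^2x}2\Big),$$
$$D_\lambda(x)=\sum_{r\ge0}\frac{(-1)^r}{r!}\int_{[x,\infty)^r}\prod_{i=1}^r\rho_{\lambda-x_1-\dots-x_{i-1}}(x_i)\,dx_i .$$

**THEOREM 2 (Nearcritical case).** (i) *Uniformly for $|\lambda|\le K$ and $1/K\le x\le K$,*
$$s\,\mathrm P(L_1=k)=\rho_\lambda(x)D_{\lambda-x}(x)+o(1).\tag{1.2}$$
(ii) *If $x\to\infty$, $x=o(n^{1/12})$ and $|\lambda|\le x/3$, then*
$$\mathrm P(L_1=k)\sim\frac1s\sqrt{\frac{x}{8\pi}}\,e^{-x(x-2\lambda)^2/8},\qquad
\mathrm P(L_1\ge k)\sim\sqrt{\frac{8x}{\pi}}\,\frac{e^{-x(x-2\lambda)^2/8}}{(x-2\lambda)(3x-2\lambda)} .\tag{1.3}$$

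For $p>p^*$, let $\theta\in(0,1)$ solve $\theta=q+p\theta^{d-1}$. Introduce the dual parameters
$$\hat n=n\theta^d,\qquad \hat p=p\theta^{d-2},\qquad \hat q=1-\hat p,\qquad \hat\varepsilon=1-(d-1)\hat p>0,$$
and put
$$\chi=\frac{1+\hat p}{\hat\varepsilon},\qquad B=\varepsilon\chi+1+p,\qquad 
\sigma^2=\hat n\chi+\frac{\hat n^2}{n(1+p)}\Big(\varepsilon\chi^2+\frac{2B^2}{dq}\Big).$$

**THEOREM 3 (Supercritical case).** *If $\varepsilon n^{1/3}\to\infty$ and $nq^d\to\infty$, then*
$$\mathrm P(L_1=k)\sim\frac1{\sigma\sqrt{2\pi}}\exp\Big(-\frac{(k-n+\hat n)^2}{2\sigma^2}\Big),\tag{1.4}$$
*uniformly for $|k-n+\hat n|\le K\sigma$. If also $nq^{2d-2}\ge n^{1/10}$, then for these $k$ the law of $L_2$ given $L_1=k$ is within $o(1)$, in total variation, of the law (1.1) with parameters $(\hat n,\hat p)$.*

NOTE. If $nq^d=O(1)$, then $n-L_1$ is asymptotically Poisson with mean $nq^d$; see Section 6. For large $K$, the ranges in (1.1), (1.2) and (1.4) carry almost all of the mass. So we obtain the law of $L_1$ in total variation for every $d$ and every $p\in(0,1)$. As in [19], probabilities refer to the graph and the percolation together. We prove no statement conditional on $G_n$.

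The proofs have two ingredients. The first is a comparison between $G_{np}$ and the percolated random pairing, valid for all $d$ and for very rare events. It rests on an estimate for conditional edge probabilities. For small $d$ this estimate is known (Gao and Ohapkin [11], with switchings as in [16]). For large $d$ we reshuffle the neighbors of two vertices, as Cook [7] does for digraphs.

The second ingredient is a count of connected pairings, uniform in $d$. It gives counterparts of the results of Wright [23], Bollobás [6], and Bender, Canfield and McKay [5] for connected graphs. The lack of such a tool was noted in [19]. We use the core decomposition of [20], in the generating function form found by de Panafieu [10] for unrestricted graphs.

In addition, the tree counts extend [19, Section 2], and the intensity $\rho_\lambda$ is that of Janson and Spencer [14]. The last step in Section 6 uses the idea of the Stein–Chen method [8].

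Sections 2 and 3 contain the two ingredients. Theorems 1, 2 and 3 are proved in Sections 4, 5 and 6. The positive constants $c,C$, and those implied by $O$ and $\asymp$, never depend on $n,d,p$. We pass to subsequences freely, and "whp" means with probability $1-o(1)$.

## 2. From the random graph to the random pairing

Give each vertex $d$ points. A *pairing* is any set of disjoint pairs of points, and the points it misses are *free*. Choose a uniformly random pairing with no free points, and retain each pair with probability $p$. The number $\mathbf m$ of retained pairs is $\mathrm{Bin}(nd/2,p)$. Given $\mathbf m$, they form a uniformly random pairing of that size. Erasing loops and repeated edges gives a simple graph $\tilde G_{np}$ with the same component sizes.

**LEMMA 1.** *Suppose that $nq^{2d-2}\ge n^{1/10}$, and let $\Delta=(nq^4)^{3/10}$. Uniformly over all sets $\mathcal A$ of graphs on $[n]$,*
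$$\mathrm P(G_{np}\in\mathcal A)=(1+o(1))\,\mathrm P(\tilde G_{np}\in\mathcal A)+O(e^{-\Delta}).$$

The hypothesis gives $dp\le\log n$ and $\Delta\ge n^{0.03}$. In Theorems 1 and 2 it holds, with $\Delta\asymp n^{0.3}$.

Let $\mathcal H$ be the set of graphs with maximum degree at most $\min(d,\Delta)$ and at most $m_0=ndp/2+nq/4$ edges. For $H\in\mathcal H$ put $r_u=d-\deg_Hu$ and $R=\sum_ur_u\ge ndq/2$.

**LEMMA 2.** *Under the same hypothesis, every $H\in\mathcal H$ has $\mathrm P(H\subset G_n)>0$. Moreover, for $uv\notin H$,*
$$\pi_{uv}:=\mathrm P(uv\in G_n\mid H\subset G_n)=\frac{r_ur_v}{R}\Big(1+O\Big(\frac{\Delta}{nq}\Big)\Big).\tag{2.1}$$

We first record two crude bounds. For any $H$ with at most $nd/4$ edges and $\mathrm P(H\subset G_n)>0$, and any $uv\notin H$,
$$\mathrm P(uv\in G_n\mid H\subset G_n)\le Cd/n.\tag{2.2}$$
This is trivial for $d>n/100$. Otherwise, replace $uv$ and an ordered edge $xy\notin H$ by $ux,vy$. There are at least $nd/2-4d(d+1)$ ways to do this, and at most $d^2$ ways to undo it.

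Let $\bar d=n-1-d$. The same switching in the complement, with $x,y$ also avoiding the $H$-neighbors of $u,v$, gives for $H\in\mathcal H$
$$\mathrm P(uv\notin G_n\mid H\subset G_n)\le C\bar d/n.\tag{2.3}$$

PROOF OF LEMMA 2. Positivity follows from (2.1) by induction on the number of edges. So condition on $H\subset G_n$, and let $A$ be a large constant.

Suppose that $d\le A\Delta$. In a graph containing $uv$, choose ordered edges $xa,yb\notin H$, and replace $uv,xa,yb$ by the nonedges $ux,vy,ab$. The six vertices must be distinct, except that $x=y$ is allowed. There are $R(R-O(d^2))$ choices. A graph without $uv$ has $r_ur_v(R-O(d^2))$ inverse choices. Since $d^2/R=O(\Delta/(nq))$, (2.1) follows.

Now let $d>A\Delta$, so that $q\to1$ and $r_u\ge d/2$. Put $d_0=\min(d,\bar d)$. Fix $v\ne v'$ and let $Y=|N(v)\setminus N[v']|$, where $N(\cdot)$ and $N[\cdot]$ denote open and closed neighborhoods in $G_n$. We claim that
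$$\mathrm P(Y<cd_0)\le Ce^{-cd_0}\qquad\text{if }d_0>A\Delta,\tag{2.4}$$
with $c$ independent of $A$.

Consider a graph with $Y\le d_0/100$. Let $X$ consist of the common neighbors $w$ of $v,v'$ with $v'w\notin H$, and $X'$ of their common nonneighbors. Then $|X||X'|\ge d\bar d/2$, and $X\cup X'$ misses at most $n/50$ vertices.

By regularity, $|N(w)\setminus N(w')|$ is a pseudometric. It is at most $d_0+1$, and its average over all ordered pairs is $d(n-d)/n\ge d_0/2$. So its average over $(X\cup X')^2$ is at least $2d_0/5$. By the triangle inequality, its averages over $X^2$ and $X'^2$ are at most twice its average over $X\times X'$. The latter is therefore at least $d_0/5$.

Hence there are at least $cd\bar d\,d_0$ triples $w\in X$, $w'\in X'$, $y\in N(w')\setminus N[w]$ with $yw'\notin H$. Replacing $v'w,yw'$ by $v'w',yw$ raises $Y$ by one, and can be undone in at most $(Y+1)^2(d_0+1)$ ways. Thus $\mathrm P(Y=i)\le\frac12\mathrm P(Y=i+1)$ for all $i\le c'd_0$, which proves (2.4).

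Let $U$ be the set of vertices outside $\{v,v'\}$ that are adjacent to exactly one of $v,v'$, by an edge not in $H$. Say that $t$ of them are adjacent to $v$ and $t'$ to $v'$. Then $Y-\Delta\le t,t'\le Y$. Given $U$ and all edges other than those from $U$ to $\{v,v'\}$, the division of $U$ into parts of sizes $t,t'$ is uniform. So for $u\notin\{v,v'\}$ with $uv,uv'\notin H$,
$$\pi_{uv}-\pi_{uv'}=\mathrm E\Big[\mathbf 1_{u\in U}\frac{t-t'}{t+t'}\Big].\tag{2.5}$$
We deduce that
$$\pi_{uv}r_{v'}-\pi_{uv'}r_v=O(\Delta d^2/n^2).\tag{2.6}$$

If $\bar d\le d$, then $\mathrm P(u\in U)=O(\bar d/n)$ by (2.3). So (2.5) is $O(\Delta/n)$, directly when $\bar d\le A\Delta$ and by (2.4) otherwise. This gives (2.6).

If $d<\bar d$, put $\kappa=r_v-t$ and $\kappa'=r_{v'}-t'$. Then
$$\frac{t-t'}{t+t'}=\frac{r_v-r_{v'}}{r_v+r_{v'}}+\frac{t-t'}{t+t'}\cdot\frac{\kappa+\kappa'}{r_v+r_{v'}}-\frac{\kappa-\kappa'}{r_v+r_{v'}} .$$
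Here $\kappa$ counts the edges $vw\notin H$ with $w\in N[v']$. The only terms that do not cancel in $\kappa-\kappa'$ come from common neighbors joined in $H$ to exactly one of $v,v'$. By (2.2),
$$\mathrm E[\mathbf 1_{u\in U}(\kappa+\kappa')]=O(d^3/n^2),\qquad \mathrm E[\mathbf 1_{u\in U}|\kappa-\kappa'|]=O(\Delta d^2/n^2),$$
and $\mathrm P(u\in U)=\pi_{uv}+\pi_{uv'}-O(d^2/n^2)$. Together with (2.4), these estimates turn (2.5) into
$$\pi_{uv}-\pi_{uv'}=(\pi_{uv}+\pi_{uv'})\frac{r_v-r_{v'}}{r_v+r_{v'}}+O(\Delta d/n^2),$$
which is (2.6).

Finally, sum (2.6) over all $v'\neq u$ with $uv'\notin H$. We get $\pi_{uv}(R-O(\Delta d))=r_ur_v+O(\Delta d^2/n)$, as required. □

PROOF OF LEMMA 1. Put $\eta=\Delta\log n/(nq^2)$, and let $X$ be the number of erased pairs. For a large constant $A$, define
$$\mathrm Q(H)=\mathrm P\big(\tilde G_{np}=H,\ X\le A\Delta q^{-1}\log n\big).$$
In either model, some degree exceeds $\Delta$ with probability at most $n(e\log n/\Delta)^\Delta$. There are more than $m_0$ edges or pairs with probability at most $e^{-cnq/\log n}$. Generate the retained pairs one by one. Until one of these two events occurs, each new pair is a loop or a repeat with probability $O(\Delta/(nq))$. By Chernoff's bound, both $\mathrm P(G_{np}\notin\mathcal H)$ and $1-\mathrm Q(\mathcal H)$ are therefore $O(e^{-\Delta})$.

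Let $H,H+uv\in\mathcal H$. Adding a pair to a pairing with $R'$ free points multiplies its probability by $p/(q(R'-1))$. For the pairings counted by $\mathrm Q(H)$ or $\mathrm Q(H+uv)$, this factor is $(1+O(\eta))p/(qR)$. Deleting a loop or one of several parallel pairs leaves the simple graph unchanged. Counting such deletions gives two bounds:

- Among the pairings counted by $\mathrm Q(H)$, the expected number of erased pairs at $u$ is $O(r_ud\Delta p/(qR))=O(\eta r_u)$. The same holds at $v$.
- Among those counted by $\mathrm Q(H+uv)$, the edge $uv$ is multiple with probability $O(d^2p/(qR))=O(\eta)$.

Each pairing in which $uv$ is a single edge arises in exactly one way by joining a free point of $u$ to a free point of $v$. Hence
$$\frac{\mathrm Q(H+uv)}{\mathrm Q(H)}=\frac pq\cdot\frac{r_ur_v}R\,(1+O(\eta)).$$
The corresponding ratio for $G_{np}$ is $(p/q)\pi_{uv}$. By Lemma 2, $\Xi(H)=\log[\mathrm P(G_{np}=H)/\mathrm Q(H)]$ changes by $O(\eta)$ when an edge is added. Since $\mathcal H$ is closed under deleting edges, $\Xi$ is $O(\eta)$-Lipschitz for the symmetric difference metric. Extend it to all graphs with the same Lipschitz constant.

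Represent the retained pairs by the first $2\mathbf m$ entries of a random ordering of the points. A transposition alters at most four edges, and increasing $\mathbf m$ by one alters at most one. By the inequalities of Azuma and Bernstein, there is a number $\xi$ such that
$$\mathrm Q\{H\in\mathcal H:|\Xi(H)-\xi|>y\}\le C\exp\Big(-\frac{cy^2}{\eta^2n\log n}\Big)=C\exp\Big(-\frac{cy^2\Delta^{4/3}}{\log^3n}\Big).$$
Thus the graphs with $|\Xi-\xi|>\Delta^{-1/7}$ contribute $O(e^{-\Delta})$ both to $\sum \mathrm Q(H)$ and to $\sum \mathrm Q(H)e^{\Xi(H)-\xi}$. Consequently
$$e^{-\xi}\,\mathrm P(G_{np}\in\mathcal A\cap\mathcal H)=(1+o(1))\,\mathrm Q(\mathcal A\cap\mathcal H)+O(e^{-\Delta}).$$
The choice $\mathcal A=\mathcal H$ shows that $\xi=o(1)$. □

## 3. Counting connected pairings

Let $\mathrm P_{n,m}$ be the uniform measure on the
$$N(n,m)=\frac{(nd)!}{(nd-2m)!\,2^m\,m!}$$
pairings with $n$ vertices and $m$ pairs. Here we do not require $nd$ to be even, or $d<n$. Let $\mathcal C(k,j)$ be the number of connected pairings with $k$ vertices and $k+j$ pairs. We call $j$ the *excess*. The expected number of components with these parameters is
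$$E(k,j)=\binom nk\,\mathcal C(k,j)\,\frac{N(n-k,m-k-j)}{N(n,m)}.\tag{3.1}$$
Given such a component, the rest of the pairing is uniform. Hence
$$\sum_jE(k,j)\,\mathrm P_{n-k,m-k-j}(L_1<k)\le \mathrm P_{n,m}(L_1=k)\le\sum_jE(k,j)\,\mathrm P_{n-k,m-k-j}(L_1\le k).\tag{3.2}$$

### 3.1. *Parameters*

For real $n>0$ and $0<p<1$, put $m=ndp/2$, $J=m-n$, and
$$\gamma=(\gamma_1,\gamma_2)=\Big(\log\frac d{pq^{d-2}},\ \log\frac{ndq^2}p\Big),\qquad f(n,J)=(n,J)\cdot\gamma-J .$$
By Stirling's formula, when $n,m,ndq\to\infty$,
$$\frac{N(n,m)}{n!}\sim\frac{e^{f(n,J)}}{2\pi\sqrt{nmq}}.\tag{3.3}$$
Differentiation gives $\nabla f=\gamma$ and
$$f''=\frac1{mq}\begin{pmatrix}-\varepsilon J/n&\varepsilon\\ \varepsilon&-1-p\end{pmatrix},\qquad
S:=(f'')^{-1}=\begin{pmatrix}n(1+p)/\varepsilon&n\\ n&J\end{pmatrix},\qquad \det S=-\frac{nmq}{\varepsilon}.\tag{3.4}$$

Let $p>p^*$, and let $\hat m,\hat J,\hat S$ be the values of $m,J,S$ at $(\hat n,\hat p)$. Define
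$$k=n-\hat n,\qquad j=J-\hat J,\qquad \ell=k+j,\qquad F=dk-2\ell .$$
Then
$$p=\frac{1-\theta}{1-\theta^{d-1}},\qquad \hat q=\frac q\theta,\qquad \frac\ell k=\frac d2\cdot\frac{1+\theta^{d-1}}{1+\theta+\dots+\theta^{d-1}},\qquad F=nd\theta(1-\theta^{d-2}).\tag{3.5}$$
Each ratio $(\theta^i+\theta^{d-1-i})/(1+\theta^{d-1})$ with $0<i<d-1$ has positive derivative on $(0,1)$. So $(n,p)\mapsto(k,j)$ is a diffeomorphism onto $\{j>0,\ F>0\}$. We call $(n,p)$ the *parameters of* $(k,j)$. In the rest of this section $n$ and $p$ have this meaning.

With $b=d(1-\theta)$ and $b_1=\min(b,1)$, we have, uniformly in $d$ and $\theta$,
$$k\asymp nb_1,\quad \varepsilon\asymp b,\quad \hat\varepsilon\asymp b_1,\quad q\asymp\theta,\quad \hat q\asymp1,\quad F\asymp dk\theta,\quad j\asymp kbb_1.\tag{3.6}$$
All but the last relation follow from (3.5) and $1-\theta^i\asymp\min(1,i(1-\theta))$. The last is checked after (3.9).

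Since $\gamma(\hat n,\hat p)=\gamma(n,p)$, the function
$$g(k,j):=f(n,J)-f(\hat n,\hat J)=(k,j)\cdot\gamma-j$$
satisfies $\nabla g=\gamma$ and
$$(g'')^{-1}=T:=S-\hat S=\begin{pmatrix}n(1+p)/\varepsilon+\hat n\chi&k\\ k&j\end{pmatrix}.$$
Put $\beta=\big(\hat\varepsilon/(\varepsilon|\det T|)\big)^{1/2}$.

### 3.2. *Large excess*

**LEMMA 3.** *Always $-\det T\asymp k^2\theta$ and $\beta^2\asymp d/(\ell F)$. For integers $k,j$ with $j\ge1$, $F\ge1$ and $\ell\le k^3$, we have $\mathcal C(k,j)=O(k!\,\beta e^{g})$. If also $j,F\to\infty$, then*
$$\mathcal C(k,j)\sim\frac{k!}{2\pi}\,\beta\,e^{g(k,j)} .$$

PROOF OF LEMMA 3. Let $\mathcal C^+(k,j)$ count the pairings with $k$ vertices and excess $j$ in which every component has positive excess.

*Connectedness.* Prune the pendant trees of such a pairing and suppress the vertices of degree 2. This leaves its kernel, with $\kappa>j$ edges and at most $2\kappa/3$ vertices. Given the set of points it uses, the kernel is a uniform complete pairing of them.

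Let $\mathsf H$ be the binary entropy in natural logarithms, and let $2\le i\le\kappa/2$. A vertex set of total degree $2i$ has at most $2i/3$ elements, so there are at most $e^{2\kappa\mathsf H(i/\kappa)/3}$ such sets. Each is paired internally with probability
$$\frac{(2i-1)!!\,(2\kappa-2i-1)!!}{(2\kappa-1)!!}\le Ce^{-\kappa \mathsf H(i/\kappa)}.$$
So the kernel is disconnected with probability at most $C\sum_i(i/\kappa)^{i/3}$. This tends to $0$ as $j\to\infty$, and it suffices to estimate $\mathcal C^+$.

*An exact formula.* Let $x$ mark vertices. Trees hanging from a given point have exponential generating function $W=xd(1+W)^{d-1}$. Put
$$t=xd(d-1)(1+W)^{d-2},\qquad \phi(z)=\frac{(1+z)^d-1-dz}{\binom d2z^2},$$
so that $1+W=(1-p^*t)^{-1}$. A pairing without tree components consists of a core of minimum degree at least 2, with trees hanging from some of the other points of the core vertices. For excess $j$, its generating function is
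$$\sum_{\nu\ge0}(2\nu+2j-1)!!\,\frac{(t/2)^\nu}{\nu!}(1+W)^{-2j}[z^{2j}]\phi(z)^\nu=(2j-1)!!\,(1-p^*t)^{2j}[z^{2j}](1-t\phi(z))^{-j-1/2}.$$
The case $j=0$ shows that sets of unicyclic components have generating function $(1-t)^{-1/2}$. Dividing by it and applying Lagrange inversion, we obtain
$$\frac{\mathcal C^+(k,j)}{k!}=(d(d-1))^k(2j-1)!!\;[t^kz^{2j}]\frac{(1-t)^{3/2}}{(1-p^*t)^{F+1}(1-t\phi(z))^{j+1/2}}.\tag{3.7}$$

*The saddle point.* Now fix $t=(d-1)\hat p$ and $z=(1-\theta)/\theta$. Let $Y+2$ be $\mathrm{Bin}(d,1-\theta)$ conditioned to be at least 2, so that $\mathrm Eu^Y=\phi(zu)/\phi(z)$. Put
$$a=\mathrm EY,\qquad \alpha=t\phi(z),\qquad \nu=n\,\mathrm P(\mathrm{Bin}(d,1-\theta)\ge2),\qquad h=b\theta .$$
The first two binomial moments and (3.5) give
$$\alpha=\frac2{a+2},\quad \nu(a+2)=\frac{nd(1-\theta)^2}p,\quad \nu a=2j,\quad k-\nu=nb\theta^{d-1}=\frac{F\hat p}{\hat q},\quad \mathrm E[Y(Y+2)]=(a+2)\varepsilon.\tag{3.8}$$

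Given the position $I$ of the second success, $Y$ is $\mathrm{Bin}(d-I,1-\theta)$. Since $\mathrm P(I=i)$ is proportional to $(i-1)\theta^{i}$, comparison with $\theta=1$ gives $\mathrm P(I\le d/2+1)\ge1/4$. Hence, for $|\zeta|\le\pi$,
$$a\asymp b,\qquad 1-|\mathrm Ee^{i\zeta Y}|\ge c\min(1,h\zeta^2),\qquad \operatorname{Var}Y\asymp h,\qquad \mathrm E|Y-a|^3=O(h+h^{3/2}).\tag{3.9}$$
For the upper bounds on moments, note that the conditioning has probability at least $c$ when $b>1$, and that $Y$ is always stochastically dominated by $\mathrm{Bin}(d,1-\theta)$. As $\nu\asymp nb_1^2$, we also get $j\asymp kbb_1$.

Take independent negative binomial variables $U,V$ with generating functions $(\hat q/(1-\hat pu))^F$ and $((1-\alpha)/(1-\alpha u))^j$, and independent copies $Y_i$ of $Y$. By (3.8), the vector $(U+V,\sum_{i\le V}Y_i)$ has mean $(k,2j)$. Its covariance matrix $\Gamma$ has quadratic form
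$$\xi^2\operatorname{Var}U+(\xi+a\zeta)^2\operatorname{Var}V+\zeta^2\nu\operatorname{Var}Y\asymp k(\xi+a\zeta)^2+\nu h\zeta^2.\tag{3.10}$$
Indeed, $\operatorname{Var}V=\nu/(1-\alpha)\asymp k$ and $\operatorname{Var}U\asymp nb\theta^{d-1}=O(k)$. Also $a^2\operatorname{Var}U=O(\nu h(1+b)^2\theta^{d-2})=O(\nu h)$.

Cauchy's formula on the torus with radii $t,z$ turns (3.7) into
$$\frac{\mathcal C^+(k,j)}{k!}=e^{g+O(1/j)}\,\frac{\sqrt2\,\hat\varepsilon^{3/2}}{\hat q\sqrt{1-\alpha}}\;\mathcal I.\tag{3.11}$$
Here $\mathcal I$ is the average over $(\xi,\zeta)\in[-\pi,\pi]^2$ of the characteristic function of the centered vector, multiplied by
$$\Big(\frac{1-te^{i\xi}}{1-t}\Big)^{3/2}\cdot\frac{\hat q}{1-\hat pe^{i\xi}}\cdot\Big(\frac{1-\alpha}{1-\alpha w}\Big)^{1/2},\qquad w=e^{i\xi}\,\mathrm Ee^{i\zeta Y}.\tag{3.12}$$

If $b\le1$, then $1-t\asymp1-\alpha\asymp b$, $F\hat p\asymp k$ and $j\asymp\nu h\asymp kb^2$. By (3.9), the modulus of the integrand is at most
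$$C(1+|\xi|\sqrt k)^{3/2}e^{-ck\xi^2-cj\zeta^2}.$$
If $b>1$, then (3.12) is bounded and $j\alpha\asymp\nu\asymp k$. Since $|1-\alpha w|^2=(1-\alpha|w|)^2+4\alpha|w|\sin^2(\frac12\arg w)$, the modulus is at most
$$C\exp\big(-ck[\min(1,h\zeta^2)+(\arg w)^2]\big).$$
For fixed $\zeta$, $\arg w$ is a translate of $\xi$ modulo $2\pi$. For small $h\zeta^2$ it equals $\xi+a\zeta+O(h\zeta^2)$. Also $h=O(k^2)$. So in both cases $\mathcal I=O((\det\Gamma)^{-1/2})$. Moreover, the part of the torus where (3.10) exceeds a large constant contributes an arbitrarily small multiple of $(\det\Gamma)^{-1/2}$.

Now let $j,F\to\infty$, so that $k$, $j\alpha$ and $\nu h$ tend to infinity. Consider the region where (3.10) is bounded. There the factor (3.12) tends to 1; for $b>1$, use that $\xi\to0$ if $\theta^d\ge c$, while $t\to0$ if $\theta^d\to0$.

The variable $V$ is asymptotically normal, and $V/\nu\to1$ in probability. Given $V$, the sum $\sum_{i\le V}(Y_i-a)$ is asymptotically normal by (3.9). The variable $U$ is asymptotically normal unless its variance stays bounded. In that case $\theta^d\to0$, and the first term of (3.10) is $o(1)$. Therefore $\mathcal I\sim(2\pi)^{-1}(\det\Gamma)^{-1/2}$.

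*The prefactor.* As a function of $(\log t,\log z)$, the mean vector has Jacobian $\Gamma$. Differentiate the equation "mean $=(k,2j)$" in $k$, remembering that $\partial_kF=d-2$. This gives $\Gamma\,\partial_k(\log t,\log z)^{\top}=(\hat\varepsilon/\hat q,0)^{\top}$. Since $\partial\gamma_1/\partial\log t=-\hat\varepsilon/\hat q$,
$$\frac j{\det T}=\partial_k\gamma_1=-\frac{\hat\varepsilon^2\,\Gamma_{22}}{\hat q^2\det\Gamma},\qquad\text{where}\quad \Gamma_{22}=\nu\,\mathrm E[Y(Y+2)]=\frac{2j\varepsilon}{1-\alpha}.$$
Substitution in (3.11) produces the prefactor $\beta/(2\pi)$. This identity holds for real $k,j$ as well. With (3.6) and $\det\Gamma\asymp k\nu h$, it gives the stated orders of $-\det T$ and $\beta$. □

### 3.3. *Small excess*

Let $c_j$ be the number of connected pairings of all points of $2j$ labeled vertices with three points each, divided by $6^{2j}(2j)!$. We use the following classical facts (see [13, 23]): $w_0=1$, $w_1=\sqrt{\pi/8}$, and
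$$w_{j+1}=\frac{\sqrt{2\pi}\,c_j}{2^{3j/2}\,\Gamma(3j/2)}\ \ (j\ge1),\qquad w_{j+1}\underset{j\to\infty}\sim\sqrt{\frac3{4\pi}}\Big(\frac e{12j}\Big)^{j/2},\qquad \Psi(u)\underset{u\to\infty}\sim\frac{u^2}2e^{u^2/24}.\tag{3.13}$$

Put $\varkappa=(d-2)^2\sqrt{q^*}$ and $g_0=k\log\big(d/(p^*(q^*)^{d-2})\big)$. The tree count, which follows from Lagrange inversion, is
$$\frac{\mathcal C(k,-1)}{k!}=\frac{d^k\,(k(d-1))!}{k!\,(k(d-2)+2)!}=\frac{e^{g_0+O(1/k)}}{\sqrt{2\pi}\,\varkappa k^{5/2}}.\tag{3.14}$$

**LEMMA 4.** *Write $\mathcal C(k,i-1)=R_i\,(\varkappa k^{3/2})^i\,\mathcal C(k,-1)$. Then:*

(i) *$R_i\sim w_i$ if $k\to\infty$ and $i=o(k^{1/3})$;*

(ii) *$R_i\le C(1.1)^iw_i$ for $i\le ck$;*

(iii) *$R_i\le(C/i)^{i/2}$ for all $i,k\ge1$.*

PROOF OF LEMMA 4. First let $j=i-1$ be fixed. For $j=0$ the generating function of connected pairings is $-\frac12\log(1-t)$. For $j\ge1$ it is a finite sum over connected kernels. A kernel with degrees $r_1,\dots,r_v\geq 3$ contributes a constant multiple of
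$$t^v(1-p^*t)^{2j}(1-t)^{-v-j}\prod_l(d-2)(d-3)\cdots(d-r_l+1).$$
The cubic kernels together give $c_j(d-2)^{2j}t^{2j}(1-p^*t)^{2j}(1-t)^{-3j}$. The others have poles of lower order and coefficients $O_j(d^{2j})$.

For any series $\psi$, Lagrange inversion reads
$$[x^k]\psi(t)=k^{-1}(d(d-1))^k\,[t^{k-1}]\psi'(t)(1-p^*t)^{-(d-2)k}.$$
For fixed integers $a,a',r\ge0$,
$$[t^{k-a}](1-t)^{-r-1}\Big(\frac{q^*}{1-p^*t}\Big)^{(d-2)k-a'}=\mathrm E\Big[\binom{k-a-U+r}r;\,U\le k-a\Big]\sim\Big(\frac k{q^*}\Big)^{r/2}\frac{\mathrm E[Z^r;Z>0]}{r!}.$$
Here $U$ is negative binomial with mean $k+O(1)$ and variance $k/q^*+O(1)$, and $Z$ is standard normal. The cumulants of $U$ are $O(k)$, so the convergence is uniform in $d$. For $r\geq1$ we have $\mathrm E[Z^r;Z>0]/(r-1)!=2^{-r/2}/\Gamma(r/2)$. Together with (3.13) and (3.14), this proves (i) for fixed $i$.

Next let $1\le j\le ck$ with $c$ small. Up to factors $1+O(b)$, expansion of (3.5) gives
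$$k=nb,\qquad \frac jk=\frac{(d-1)(d-2)}{12d^2}b^2,\qquad \varepsilon=\hat\varepsilon=\frac{d-2}{2d}b .$$
To the same accuracy, $\beta=\sqrt{3/2}\,/k$ and $e^{\gamma_2}=\varkappa k^{3/2}/\sqrt{12j}$. Integrating $\partial_jg=\gamma_2$ from $g(k,0+)=g_0$, we get
$$e^{g-g_0}=(\varkappa k^{3/2})^j\Big(\frac e{12j}\Big)^{j/2}e^{O(j\sqrt{j/k})}.$$
Lemma 3, (3.13) and (3.14) now give (i) for $i\to\infty$, and (ii) and (iii) for $i\le ck$.

For $i>ck$, choosing a spanning tree and then $i$ further pairs gives $\mathcal C(k,i-1)\le\mathcal C(k,-1)(dk)^{2i}/i!$. This implies (iii). □

## 4. Proof of Theorem 1 (Subcritical case)

Under $\mathrm P_{n,m}$ we always put $p=2m/(nd)$, and define $\varepsilon,\lambda,\tau_k$ accordingly.

*Preliminaries.* Let $\varepsilon\le1/10$, $m\to\infty$ and $k\le cm$. Put $G(y)=-y-(1-y)\log(1-y)$. For $r\le M/2$,
$$\log\frac{M!}{(M-r)!}=r\log M+MG(r/M)+O(r/M).$$
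Applying this to (3.1) yields
$$\log\frac{E(k,-1)}{\tau_k}=(1-d)n\,G\Big(\frac kn\Big)+mG\Big(\frac km\Big)+ndq\,G\Big(\frac{(d-2)k}{ndq}\Big)+O\Big(\frac km\Big).\tag{4.1}$$
The first and third arguments of $G$ differ by $O(k/(nd))$, and their coefficients sum to $O(n)$. So Taylor expansion is uniform in $d$, and (4.1) equals
$$\frac{(2-dp)\varepsilon k^2}{4mq}+O\Big(\frac km+\frac{k^3}{m^2}\Big).\tag{4.2}$$

With $F'=dn'-2m'$, we have $N(n',m'-1)/N(n',m')=2m'/((F'+1)(F'+2))$. Hence
$$\frac{E(k,i-1)}{E(k,-1)}\le R_i\Big[\frac{\varkappa k^{3/2}p}{ndq^2}\Big(1+O\Big(\frac km\Big)\Big)\Big]^i,\tag{4.3}$$
with equality, for a suitable value of the error term, when $i\le k$. The bracket is $O(k^{3/2}/n)$.

Let $Z_k$ be the number of vertices in components of size at least $k$. Let $\mathcal T$ be the open cluster of the root of the $d$-regular tree. Percolation on a random pairing with $\lfloor nd/2\rfloor$ pairs retains at least $m$ pairs with probability at least $1/3$. Its cluster sizes are stochastically dominated by $|\mathcal T|$. Thus, for every $k$,
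$$k\,\mathrm P_{n,m}(L_1\ge k)\le\mathrm E_{n,m}Z_k\le3n\,\mathrm P(|\mathcal T|\ge k).\tag{4.4}$$
Finally, by (3.14),
$$\tau_k\asymp\frac n{dp}k^{-5/2}\psi^k,\qquad \psi:=\frac{pq^{d-2}}{p^*(q^*)^{d-2}}\le(1+\varepsilon)e^{-\varepsilon}.\tag{4.5}$$

**LEMMA 5.** *Suppose that $m\ge n^{1/20}$, $\varepsilon<0$ and $\omega:=|\varepsilon|^3n\to\infty$. Let the reals $n_0,p_0$ satisfy*
$$n_0\sim n,\qquad p_0/p=1+o(|\varepsilon|/\log\omega).\tag{4.6}$$
*Then the conclusion of Theorem 1 holds for $\mathrm P_{n,m}$, with $\Lambda_k$ computed at $(n_0,p_0)$.*

PROOF OF LEMMA 5. Put $k_1=\lceil4\varepsilon^{-2}\log\omega\rceil$. By (4.5), $\tau_r\le Cnr^{-5/2}e^{-\varepsilon^2r/2}$. Hence $\Lambda_{k_1}\to0$, and whp $L_1<k_1$ by (4.4).

Since $\partial\log\tau_r/\partial\log p=-r\varepsilon/q+O(1)$, a perturbation of the form (4.6) multiplies $\tau_r$ by $1+o(1)$ for all $r\le k_1$. For these $r$, (4.2), (4.3) and Lemma 4(iii) give
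$$E(r,-1)\sim\tau_r,\qquad \sum_{j\ge0}E(r,j)=o(\tau_r).$$
Deleting a tree component of size at most $k_1$ multiplies $p$ by $1+O(k_1/m)$, which is again of the form (4.6). Iterating, the number of tree components with sizes in $[k,k_1]$ has $r$th factorial moment $(1+o(1))(\Lambda_k-\Lambda_{k_1+1})^r$, for each fixed $r$.

Use the method of moments when $\Lambda_k$ is bounded, and Chebyshev's inequality when $\Lambda_k\to\infty$. We obtain
$$\sup_k|\mathrm P_{n,m}(L_1<k)-e^{-\Lambda_k}|\to0.\tag{4.7}$$

Let $k$ be in the range of Theorem 1. If $\tau_k\ge c$, the right side of (1.1) is bounded away from zero, and (4.7) suffices. If $\tau_k\to0$, then $\Lambda_k\asymp1$ and $k\le k_1$. Apply (4.7) to $\mathrm P_{n-k,m-k+1}$. Both bounds in (3.2) are then asymptotic to $\tau_ke^{-\Lambda_k}$, and so is the right side of (1.1). □

By (4.5), $\tau_k\ge c\varepsilon^2\Lambda_k$. So the right side of (1.1) is at least $cn^{-2/3}$, and errors $O(1/n)$ are harmless.

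If $ndp\ge n^{1/10}$, then $\mathbf m$ is within $\sqrt{ndp}\,\log n$ of its mean with probability $1-O(1/n)$. Lemma 5 applies uniformly to these values of $\mathbf m$, with $(n_0,p_0)$ the given pair $(n,p)$. Lemma 1 then yields (1.1).

If $ndp<n^{1/10}$, then $\Lambda_3$ and $\mathrm P(L_1\ge3)$ are both $O(n(dp)^2)=o(1)$. Also $\mathrm P(L_1=1)=q^{nd/2}=e^{-\Lambda_2}+o(1)$. Again (1.1) follows. □

## 5. Proof of Theorem 2 (Nearcritical case)

*The first moment.* Work under $\mathrm P_{n,m}$, with $\varepsilon\to0$. At $p=p^*$ the cubic term of (4.1) is
$$-\frac{(d-1)(d-2)k^3}{6d^2n^2}=-\frac{x^3}6 .$$
Up to factors $1+O(\varepsilon)$, the main term of (4.2) is $\lambda x^2/2$, and $k\log\psi$ is $-\lambda^2x/2$. So for $x\ge c$, $\lambda=O(x)$ and $k\le cn$,
$$E(k,-1)=\frac{1+o(1)}{s\sqrt{2\pi}\,x^{5/2}}\exp\Big(-\frac{x^3}6+\frac{\lambda x^2}2-\frac{\lambda^2x}2+O\Big(\frac{x^3k}n\Big)\Big).\tag{5.1}$$
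In the same range, the bracket in (4.3) is $x^{3/2}(1+O(k/n))$.

Suppose also that $x=o(n^{1/12})$. We can then choose $I$ with $x^3=o(I)$ and $I=o(\min(k^{1/3},n/k))$. Apply Lemma 4(i) for $i\le I$, and Lemma 4(iii) for $i>I$. This gives
$$\sum_jE(k,j)\sim\sum_{j\le n^{1/4}}E(k,j)\sim s^{-1}\rho_\lambda(x).\tag{5.2}$$

Deleting a component with $j\le n^{1/4}$ lowers $\varepsilon$ by $(1+o(1))(d-2)k/(dn)$. It therefore changes $\lambda$ to $\lambda-x+o(x)$. Also, by (4.4), (4.5) and (3.6),
$$\mathrm P_{n,m}(L_1\ge xs)=O\big(x^{-3/2}+x^{-1}\max(\lambda,0)\big).\tag{5.3}$$

*Local probabilities.* Let $\lambda$ be bounded and fix $0<x<x'$. Count the components with size in $[xs,x's]$ and excess at most $n^{1/4}$. By (5.2), whp no other component has its size in this interval. Iterating (5.2), the $r$th factorial moment of this count is
$$\int_{[x,x']^r}\prod_{i=1}^r\rho_{\lambda-x_1-\dots-x_{i-1}}(x_i)\,dx_i+o(1).$$
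By (3.13), $\sup_{\lambda'\le\lambda}\rho_{\lambda'}$ is integrable on $[x,\infty)$. So these integrals are at most $C^r$, uniformly in $x'$, and $D_\lambda(x)$ is continuous in both variables. Bonferroni's inequalities and (5.3) give
$$\mathrm P_{n,m}(L_1<xs)=D_\lambda(x)+o(1).\tag{5.4}$$
Inserting (5.2) and (5.4) in (3.2) proves (1.2) for $\mathrm P_{n,m}$.

If instead $x\to\infty$, $x=o(n^{1/12})$ and $|\lambda|\le0.4x$, the pairing left after the deletion has negative $\lambda$. By (5.3), whp all its components are smaller than $k$. Thus $\mathrm P_{n,m}(L_1=k)\sim s^{-1}\rho_\lambda(x)$.

Now write $\mathbf m=ndp/2+U\sqrt n$. Then $\mathrm Ee^{|U|}=O(1)$ and $\mathrm P(|U|>n^{1/7})\le e^{-cn^{2/7}}$. For $|U|\le n^{1/7}$, the parameter $\lambda$ is shifted by $O(|U|n^{-1/6})=o(1)$. This multiplies $\rho_\lambda(x)$ by $\exp(O(x^2n^{-1/6}|U|))=e^{o(|U|)}$. So both estimates survive averaging over $\mathbf m$.

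Since $s^{-1}\rho_\lambda(x)=e^{-o(n^{1/4})}$, the additive error in Lemma 1 is negligible. This proves (1.2) and, by (3.13), the first part of (1.3).

NOTE. Equation (5.4) passes to $G_{np}$ in the same way. The choice $d=n-1$ identifies $D_\lambda$ with the limiting distribution function of Aldous [1], whose law is carried by $(0,\infty)$. So no mass escapes in (1.2).

*The tail.* Under the hypotheses of (ii), take a large constant $A$ and a small constant $\delta$. Condition on a value of $\mathbf m$ with $|U|\le n^{1/7}$.

For $Ak\le k'\le\delta n$ and $y=k'/s$, (5.1) gives $E(k',-1)\le Cs^{-1}e^{-y^3/7}$. Apply Lemma 4(ii) for $i\le ck'$ and Lemma 4(iii) for larger $i$. By (4.3) and (3.13),
$$\sum_jE(k',j)\le C\,\Psi(1.2y^{3/2})\,E(k',-1)\le Cs^{-1}e^{-y^3/14}.$$
The sum over these $k'$ is $O(e^{-x^3})$.

For a large constant $r$, (4.4) gives $\mathrm E_{n,m}Z_r\le\delta n/2$. A transposition of points changes $Z_r$ by $O(r)$. So $\mathrm P_{n,m}(L_1>\delta n)\le e^{-cn}$ by Azuma's inequality.

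By Lemma 1, $\mathrm P(L_1\ge Ak)=O(e^{-x^3})$. This is negligible, because $x(x-2\lambda)^2/8\le0.35x^3$. It remains to sum the local estimate over $[k,Ak]$. The function $y(y-2\lambda)^2/8$ has derivative $(y-2\lambda)(3y-2\lambda)/8\asymp x^2$ on $[x,Ax]$. Laplace's method at the endpoint $x$ gives the second part of (1.3). □

## 6. Proof of Theorem 3 (Supercritical case)

Until the last step we assume that $nq^{2d-2}\ge n^{1/10}$.

*A fixed number of pairs.* Work under $\mathrm P_{n,m}$, and let $(k_0,j_0)=(n-\hat n,J-\hat J)$. For a component with $k$ vertices and excess $j$, primes will refer to the remaining pairing. Thus $n'=n-k$, $m'=m-k-j$ and $F'=dn'-2m'=dn'q'$. By (3.1), (3.3) and Lemma 3,
$$E(k,j)\sim\frac{\beta(k,j)}{2\pi}\sqrt{\frac{nmq}{n'm'q'}}\;e^{\Phi(k,j)},\qquad \Phi=g(k,j)+f(n-k,J-j)-f(n,J),\tag{6.1}$$
whenever $j,F,n',m',F'\to\infty$.

At $(k_0,j_0)$ we have $\Phi=0$, $\nabla\Phi=0$ and $\Phi''=T^{-1}+\hat S^{-1}=-\Sigma^{-1}$, where
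$$\Sigma=-\hat SS^{-1}T=\hat SS^{-1}\hat S-\hat S .$$
By (3.4),
$$\det\Sigma=\frac{\hat n\hat m\hat q}{nmq\,\beta^2},\qquad \Sigma_{11}=\hat n\chi+\frac{\hat n^2}{1+p}\Big(\frac{\varepsilon\chi^2}n-\frac{B^2}{mq}\Big).\tag{6.2}$$
So at $(k_0,j_0)$ the prefactor in (6.1) is exactly $(2\pi)^{-1}(\det\Sigma)^{-1/2}$. Moreover, $\Phi$ is concave in $j$ on its whole domain, because
$$\Phi_{jj}=\frac{T_{11}}{\det T}-\frac{1+p'}{m'q'}<0.\tag{6.3}$$

We may assume that one of two cases holds, and we scale accordingly.

- *Case A: $\theta^d\ge c$.* Put $\omega=\varepsilon^3n$, $u_1=(k-k_0)\sqrt{\varepsilon/n}$ and $u_2=(j-j_0)/\sqrt\omega$.
- *Case B: $\theta^d\to0$.* Put $\omega=\hat m=m\theta^{2d-2}\ge cn^{1/10}$, $u_1=(n'-\hat n)/\sqrt{\hat n}$ and $u_2=(m'-\hat m)/\sqrt\omega$.

We claim that on the box $|u_1|,|u_2|\le\omega^{1/3}$ the prefactor in (6.1) varies by a factor $1+o(1)$. We also claim that the Hessian of $\Phi$ in $u$ is $-M+o(1)$ there, for a positive definite matrix $M$ with eigenvalues of order one.

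In Case A, $k\sim k_0\asymp\varepsilon n$ and $j\sim j_0\asymp\omega$ on the box. Put $y=-d\log\theta$. By (3.5), the five functions
$$\frac k{ny},\qquad\frac j{ky^2},\qquad\frac{\partial_y(j/k)}y,\qquad\frac\varepsilon y,\qquad\frac{\hat\varepsilon}y$$
of the parameters of $(k,j)$ extend positively and continuously to $0\le y<\infty$, $3\le d\le\infty$. So these parameters have $y$ and $n$ asymptotic to their central values. The same then holds for the entries of $T$ and, since $|\det T|\asymp k^2$, for $\det T$ and $\beta$.

Further, $n'$ and $m'$ move by $o(\varepsilon n)$, so $\varepsilon'\sim-\hat\varepsilon$. Thus the scaled entries of $T^{-1}$ and $f''$ are bounded and vary by $o(1)$. The scaled determinant is positive and of order one by (6.2), and (6.3) fixes the sign.

In Case B, $k\sim n$, $\ell\sim m$ and $F\sim ndq$ on the box. The parameters of $(k,j)$ still satisfy $\theta^d\to0$. Otherwise (3.6) would give $\ell=O(k)$ and $F\asymp dk$, whence $q^d\ge c$, a contradiction.

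Whenever $\theta^d\to0$, the entries of $S$ and $\hat S$ are $O(m)$ and $O(\hat n)$, while $m\hat n=o(n^2q)$ and $|\det S|\asymp n^2q$. Hence $\det T\sim\det S$. So on the box $\beta^2\sim1/(nmq)$ and $T^{-1}=o(1/\hat n)$. In the variables $(n',m')$, the second derivatives of $f$ are
$$-\frac{1+(d-1)p'}{n'q'},\qquad\frac2{n'q'},\qquad-\frac{1+p'}{m'q'}.$$
Since $\hat m=o(\hat n)$, the claim holds with $M$ the identity.

Thus $\Phi=-(\frac12+o(1))\,u^\top Mu$ on the box.

*Summing over the excess.* Fix $k$ with $|u_1|\le\omega^{1/4}$. By concavity, $\Phi\le-c\omega^{1/3}|u_2|$ for $|u_2|\ge\omega^{1/3}$. For all feasible $j\ge1$ with $F\ge1$, Lemma 3 and Stirling's formula give
$$E(k,j)\le Cd\sqrt{nmq}\,\big[\ell F(m'+1)(F'+1)\big]^{-1/2}e^{\Phi}.$$
Each of the four factors in the bracket is at least $c\omega$ at $u_2=0$, moves by $O(\sqrt\omega\,|u_2|)$, and stays at least 1. So each drops by a factor $O(1+u_2^2)$ at most. Hence these terms outside the box contribute $o(\Sigma_{11}^{-1/2})$.

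The remaining terms are dominated by their neighbors. For $j\in\{-1,0\}$ we have $m'\ge cn$, so Lemma 4(i) gives $E(k,j+1)\ge ck^{3/2}n^{-1}E(k,j)\ge E(k,j)$. If $F=0$, deleting a pair that is not a bridge shows that $\mathcal C(k,j)\le\mathcal C(k,j-1)$. Then $E(k,j)\le Cm(ndq)^{-2}E(k,j-1)\le E(k,j-1)$.

Therefore $\sum_jE(k,j)=O(\Sigma_{11}^{-1/2})$ for $|u_1|\le\omega^{1/4}$. For bounded $u_1$ this sum is a Gaussian Riemann sum, almost all of which comes from bounded $u_2$.

For bounded $u$ we have $n'\sim\hat n$ and $p'/\hat p=1+O(\hat\varepsilon\omega^{-1/2})$. So Lemma 5 applies to the remaining pairing, with $(n_0,p_0)=(\hat n,\hat p)$. In particular, whp its components have size $o(k)$. By (3.2), for bounded $u_1$,
$$\mathrm P_{n,m}(L_1=k)\sim(2\pi\Sigma_{11})^{-1/2}\exp\Big(-\frac{(k-k_0)^2}{2\Sigma_{11}}\Big).\tag{6.4}$$

*Averaging over the number of pairs.* Let $\bar m=ndp/2$ for the given $p$. With probability $1-O(1/n)$, $|\mathbf m-\bar m|\le\sqrt{\bar mq}\,\log n$. The differential of $(n,J)\mapsto(\hat n,\hat J)$ is $\hat SS^{-1}$, so
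$$\frac{\partial k_0}{\partial m}=-\frac{\partial\hat n}{\partial m}=\frac{\hat nB}{mq},\qquad B=O(dp).$$
In this range of $m$, therefore, each of $p,q,\varepsilon,\hat n,\hat m,\chi,B$ varies by a factor $1+o(1)$.

The quantity $\hat n^2B^2/(mq)$ is $O(n)$ in Case A and $o(\hat n)$ in Case B. So $\Sigma_{11}$ also varies by a factor $1+o(1)$. For fixed $k$, the variable $u_1$ moves by $O(\sqrt\varepsilon\log n)$ in Case A and by $o(\log n)$ in Case B. Both are $o(\omega^{1/4})$.

Thus the bound $O(\Sigma_{11}^{-1/2})$ holds throughout the range, and (6.4) holds within any fixed number of standard deviations of $\bar m$. By the central limit theorem for $\mathbf m$, the average of (6.4) is a Gaussian convolution, with variance
$$\Sigma_{11}+\frac{\hat n^2B^2}{\bar mq}=\sigma^2 .$$
The same bounds show that $u$ is tight given $L_1=k$. So Lemma 5 gives the conditional law of $L_2$. Lemma 1 transfers both conclusions to $G_{np}$.

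*Near the connectivity threshold.* Now let $nq^{2d-2}<n^{1/10}$, and assume only that $\mu:=nq^d\ge c$. We work with $G_{np}$ directly. We have
$$q^d\le n^{-0.45},\qquad dp\le2\log n,\qquad \frac q{dp}\to0,\qquad nq^{2d-2}\le n^{-1/16}\sqrt\mu .$$
From $\theta=q/\hat q$ we get $\hat n=\mu+O(ndpq^{2d-2})=\mu+o(\sqrt\mu)$, and $\sigma^2\sim\mu$. Put $W=n-L_1$. It suffices to prove that
$$\mathrm P(W=w)\sim\mathrm{Po}(w):=e^{-\mu}\mu^w/w!\qquad\text{for }|w-\mu|\le K\sqrt\mu.\tag{6.5}$$

Let $I$ be the number of isolated vertices, so that $\mathrm EI=\mu$ and $\operatorname{Var}I=O(\mu)$. We first show that
$$(W-I)/\sqrt\mu\to0\quad\text{in probability}.\tag{6.6}$$

By monotonicity and the part already proved, $W\le\delta n$ whp for any fixed $\delta>0$. By (2.2), some set of $r\le\delta n$ vertices spans at least $0.4dr$ edges of $G_n$ with probability at most
$$\sum_{r\le\delta n}(en/r)^r(Cr/n)^{0.4dr}=o(1),$$
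if $\delta$ is small. So whp every such set has at least $dr/5$ boundary edges.

For such $G_n$, the expected number of vertices in components of size $r\le\delta n$ is at most $rn(edp)^{r-1}q^{dr/5}$. The sum over $r\ge12$ is $o(1)$. A connected set of size $2\le r\le11$ has at least $2d-2$ boundary edges if $d\ge12$, or if it induces a tree. These sets contribute $O(nq^{2d-2}\log^{10}n)=o(\sqrt\mu)$. For $d\le11$, the expected number of other connected sets of these sizes is $O(1)$ by (2.2), and each is a component with probability $o(1)$. This proves (6.6).

Let $X$ be the number of vertices of degree one in the giant component. Let $X'$ be the number of closed edges joining an isolated vertex to the giant. Closing the open edge at a vertex counted by $X$ is a bijection between marked configurations. For $w+1<n/2$ it gives
$$\mathrm E\Big[\frac{qX}{dp};\,W=w\Big]=\mathrm E\Big[\frac{X'}d;\,W=w+1\Big].\tag{6.7}$$

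Let $X_0$ count all vertices of degree one, and let $I_2$ count the edges of $G_n$ between isolated vertices. Then
$$0\le X_0-X\le W-I,\qquad 0\le W-X'/d\le2(W-I)+2I_2/d .$$
Given $G_n$, the open degrees of nonadjacent vertices are independent. A direct computation gives
$$\mathrm E\frac{qX_0}{dp}=\mu,\qquad \operatorname{Var}\frac{qX_0}{dp}\le\frac{\mu q}{dp}+ndpq^{2d-1}=o(\mu),\qquad \mathrm E\frac{2I_2}d=nq^{2d-1}=o(\sqrt\mu).$$
On the event $|W-\mu|\le K\sqrt\mu+1$, the bound on $\operatorname{Var}I$ makes the ratio in (6.6) uniformly integrable. So its expectation on this event tends to 0. Therefore (6.7) yields
$$\sum_{|w-\mu|\le K\sqrt\mu}\big|(w+1)\mathrm P(W=w+1)-\mu\mathrm P(W=w)\big|=o(\sqrt\mu).$$

Divide each term by $\mu\,\mathrm{Po}(w)=(w+1)\mathrm{Po}(w+1)\ge c\sqrt\mu$. We see that $\mathrm P(W=w)/\mathrm{Po}(w)$ varies by $o(1)$ over this range. By (6.6) and Chebyshev's inequality, both laws give the range mass $1-O(K^{-2})-o(1)$. Since $K$ is arbitrary, (6.5) follows, and Theorem 3 is proved.

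For $\mu\asymp1$, (6.5) is the Poisson limit stated in Section 1. The case $\mu\to0$ follows from it by monotonicity. □
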